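\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\cod}{\operatorname{cod}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\ord}{\operatorname{o}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\tG}{\widetilde{\mathbf{G}}}
\newcommand{\tT}{\widetilde{\mathbf{T}}}

\begin{document}

\title[Element orders and codegrees in arbitrary finite groups]{Element orders and codegrees of characters\\ in arbitrary finite groups}
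\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an irreducible complex character $\chi$ of a finite group $G$, let $\cod(\chi)=|G:\ker\chi|/\chi(1)$ denote its codegree. G.~Qian conjectured that the order of any element $g$ of $G$ divides the codegree of some irreducible character. This was known for solvable groups and for groups with trivial Fitting subgroup. We prove the conjecture for all finite groups, and we show that the character can be chosen so that its kernel meets $\gen g$ trivially. The main step is a divisibility theorem for the degrees of the characters lying over a given irreducible character of a normal subgroup.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Irr(G)$ be the set of irreducible complex characters of a finite group $G$. With the terminology of \cite{QWW}, each $\chi\in\Irr(G)$ has a \emph{codegree}
\[\cod(\chi)=\frac{|G:\ker\chi|}{\chi(1)}.\]

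A conjecture of G.~Qian (\cite{Q0,Q}) predicts that, for every $g\in G$, the order $\ord(g)$ divides $\cod(\chi)$ for some $\chi\in\Irr(G)$. I.M.~Isaacs proved this in \cite{Is2} for elements of square-free order, and Qian proved it in \cite{Q} for solvable groups. X.~Chen and G.~Navarro obtained in \cite{CN} a version of the solvable case for Brauer characters.

Beyond solvable groups, E.~Giannelli treated the symmetric and alternating groups (\cite{G}), and S.Y.~Madanha the almost-simple groups (\cite{M}). Z.~Akhlaghi, E.~Pacifici and L.~Sanus then established the conjecture for all groups with trivial Fitting subgroup, and showed that a minimal counterexample has an abelian socle (\cite{APS}). As far as we know, the general case has remained open. Our main result settles it.

\begin{ThmA}
Let $G$ be a finite group and let $g\in G$. Then there exists $\chi\in\Irr(G)$ such that $\ord(g)$ divides $\cod(\chi)$ and $\gen g\cap\ker\chi=1$. More precisely, every normal subgroup of $G$ that is maximal with respect to meeting $\gen g$ trivially is the kernel of such a character.
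\end{ThmA}

The difficulty with an abelian socle is that its characters need not extend to their inertia subgroups, so projective representations cannot be avoided. The next result deals with them.

\begin{ThmB}
Let $N$ be a normal subgroup of a finite group $G$, let $g\in G$ and $\theta\in\Irr(N)$, and let $m$ be the length of the orbit of $\theta$ under $\gen g$. Then there exists $\chi\in\Irr(G)$ lying over $\theta$ such that $\chi(1)/\theta(1)$ divides $m\,|G:N\gen g|$.
\end{ThmB}

Applied to a Schur cover, Theorem~B shows that for every class in ${\rm H}^2(G,\mathbb C^\times)$ and every cyclic subgroup $C$ of $G$, some irreducible projective representation belonging to that class has degree dividing $|G:C|$.

The proof of Theorem~B uses the classification of finite simple groups. To deduce Theorem~A we also use \cite[Theorem~A]{APS}, which takes care of the non-abelian minimal normal subgroups. The idea of approaching the conjecture by comparing character degrees with indices of subgroups is present in \cite{CN}. A related conjecture of T.~Wilde (\cite{W}) asserts that $\ord(g)$ divides $|G|/\chi(1)$ whenever $\chi(g)\neq0$. It was reduced to nearly simple groups by G.~Malle, G.~Navarro and P.H.~Tiep in \cite{MNT}, and our induction in Section~2 has the same outline as theirs. We do not use their results, and Remark~\ref{final} explains how the two problems differ.

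From now on all groups are finite, except for the algebraic groups, which are written in boldface. Our reference for character theory is \cite{Is}, and simple groups and their covers are mostly named as in \cite{ATLAS}.

\section{Preliminaries}

The notation and the standard facts in the following remark will be used throughout.

\begin{rem}\label{notation}
We write $n_p$ and $n_{p'}$ for the $p$-part and the $p'$-part of a positive integer $n$. If $N\le H$ and $\theta\in\Irr(N)$, then $\Irr(H|\theta)$ is the set of irreducible characters of $H$ lying over $\theta$.

Let $a$ be an automorphism of $N$, or an element of a larger group that normalizes $N$. We denote by $m_a(\theta)$ the length of the $\gen a$-orbit of $\theta$, and we set
\[\deg_a(\theta)=m_a(\theta)\,\theta(1).\]
This number does not change if $a$ is multiplied by an inner automorphism of $N$, and it divides $k\deg_{a^k}(\theta)$ for every $k\ge1$. We will also need the following.
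\begin{enumerate}[\upshape(a)]
\item If $N\trianglelefteq H$ and $H=N\gen a$, then every character in $\Irr(H|\theta)$ has degree $\deg_a(\theta)$ (\cite[6.11, 6.17, 11.22]{Is}).
\item If $\chi\in\Irr(H)$ and $y\in H$, then $\chi(1)$ divides $|H:\bZ(H)|$, and $|H:\bC_H(y)|\chi(y)/\chi(1)$ is an algebraic integer (\cite[3.7, 3.12]{Is}).
\item (Brauer--Nesbitt.) If $\chi\in\Irr(H)$, $\chi(y)\ne0$ and the prime $q$ divides $\ord(y)$, then $q$ divides $|H|/\chi(1)$ (\cite[8.17]{Is}).
\end{enumerate}
\end{rem}

We will often have to find a short orbit on a set of characters. The next lemma does this in every case.

\begin{lemma}\label{cycle}
Let $D$ be a transitive abelian group of permutations of a finite set $\Omega$, and let $\tau$ be a permutation of $\Omega$ that normalizes $D$. Then $\tau$ has a cycle whose length divides $|\Omega|$.
\end{lemma}

\begin{proof}
The group $D$ is regular. For each prime $p$ dividing $|D|$, let $\Omega_p$ be the set of orbits of the Hall $p'$-subgroup of $D$. Then $\tau$ acts on $\Omega_p$, and the natural map $\Omega\to\prod_p\Omega_p$ is a bijection compatible with $\tau$. Hence we may assume that $D$ is a $p$-group. By Glauberman's Lemma (\cite[13.8]{Is}), the $p'$-part of $\tau$ has a fixed point. The cycle of $\tau$ through this point has $p$-power length at most $|\Omega|$, so its length divides $|\Omega|$.
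\end{proof}

Next we record what we need about minimal normal subgroups. The non-abelian case rests on \cite[Theorem~A]{APS}: \emph{if $H$ has trivial Fitting subgroup and $h\in H$, then $\ord(h)$ divides $\cod(\psi)$ for some $\psi\in\Irr(H)$.}

\begin{lemma}\label{minimal}
Let $M$ be a minimal normal subgroup of $G$, let $g\in G$, and let $1\ne x\in\bC_M(g)$. Assume that some power of $g$ acts on $M$ as conjugation by $x$. Then there exists a non-principal $\theta\in\Irr(M)$ such that $\deg_g(\theta)$ divides $|M|/\ord(x)$.
\end{lemma}

\begin{proof}
If $M$ is abelian, then $\bC_M(g)\ne1$ implies $[M,g]\neq M$. Any non-principal linear character of $M/[M,g]$ is then as required.

Let $M$ be non-abelian, and identify it with its group of inner automorphisms. Let $h\in\Aut(M)$ be induced by $g$, and set $H=M\gen h\le\Aut(M)$, so that $x\in M\cap\gen h$. The Fitting subgroup of $H$ meets $M$ trivially, hence it centralizes $M$ and is trivial. So there exists $\psi\in\Irr(H)$ such that $\ord(h)$ divides $\cod(\psi)$. Since $|H:M|<\ord(h)$, the kernel of $\psi$ does not contain $M$. Thus an irreducible constituent $\theta$ of $\psi_M$ is non-principal. By Remark~\ref{notation}(a), $\deg_g(\theta)=\psi(1)$. This number divides $|H:\gen h|=|M:M\cap\gen h|$, which divides $|M|/\ord(x)$.
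\end{proof}

The proof of Theorem~B relies on Lemma~\ref{quasisimple}, a statement about quasisimple groups. We prepare for it with two further lemmas. The first combines the orthogonality relations with the Brauer--Nesbitt theorem, in the spirit of \cite{Is2}.

\begin{lemma}\label{oneprime}
Let $L$ be a group, $Z\le\bZ(L)$, $\lambda\in\Irr(Z)$ and $x\in L$, and let $a\in\Aut(L)$ centralize $Z\gen x$. Assume that, for some prime $p$, the image of $a$ in $\Out(L)$ is a $p$-element and $n=\ord(xZ)_{p'}$ is square-free and coprime to $|Z|$. Then there exists $\varphi\in\Irr(L|\lambda)$ such that $\deg_a(\varphi)$ divides $|L:Z\gen x|$.
\end{lemma}

\begin{proof}
The $p'$-part of $a$ is inner, so we may replace $a$ with its $p$-part. Set $H=L\rtimes\gen a$ and $B=Z\gen x\times\gen a$. Then $B$ is abelian, $Z$ is central in $H$, and $|H:B|=|L:Z\gen x|$. By hypothesis we can write $B=Q\times\gen y$, where $\ord(y)=n$ is coprime to $|Q|$, $Z\le Q$, and $Q/Z$ is a $p$-group.

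Fix an extension $\mu$ of $\lambda$ to $Q$. For $\chi\in\Irr(H)$ put
\[c_\chi=\frac1{|Q|}\sum_{u\in Q}\chi(yu)\overline{\mu(u)}=\sum_{\nu\in\Irr(\gen y)}[\chi_B,\mu\times\nu]\,\nu(y),\qquad \omega_\chi=\frac{|H:\bC_H(y)|\,\overline{\chi(y)}}{\chi(1)}.\]
Both numbers are algebraic integers, and $c_\chi=0$ unless $\chi$ lies over $\lambda$. For $1\neq u\in Q$, the elements $y$ and $yu$ have different orders. Hence the second orthogonality relation gives $\sum_\chi c_\chi\overline{\chi(y)}=|\bC_H(y)|/|Q|$, that is,
\[\sum_{\chi\in\Irr(H)}c_\chi\,\omega_\chi\,\chi(1)=|H:Q|.\]
It follows that some $\chi$ with $c_\chi\omega_\chi\ne0$ has degree not divisible by $p\,|H:Q|_p$. This $\chi$ lies over $\lambda$, does not vanish at $y$, and satisfies $\chi(1)_p\le|H:Q|_p=|H:B|_p$.

Let $q\neq p$ be a prime. If $q\nmid n$, then $\chi(1)_q\le|H:Z|_q=|H:B|_q$. If $q\mid n$, then $|B|_q=q$, and $\chi(1)_q\le|H:B|_q$ by Remark~\ref{notation}(c). Therefore $\chi(1)$ divides $|H:B|$. By Remark~\ref{notation}(a), any irreducible constituent $\varphi$ of $\chi_L$ is as required.
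\end{proof}

The second lemma concerns groups of Lie type. Here a constituent of a virtual character is an irreducible character that has non-zero scalar product with it.

\begin{lemma}\label{torus}
Let $\bG$ be a simple simply connected algebraic group in characteristic $p$, with a Frobenius endomorphism $F$. Let $\bT$ be an $F$-stable maximal torus and $\theta\in\Irr(\bT^F)$. Let $\tau$ be a bijective endomorphism of $\bG$ that commutes with $F$ and stabilizes $\bT$ and $\theta$. Then there exists $\varphi\in\Irr(\bG^F)$, lying over the restriction of $\theta$ to $\bZ(\bG)^F$, such that $\deg_\tau(\varphi)$ divides $|\bG^F:\bT^F|_{p'}$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of regular unipotent elements of $\bG^F$. For a class function $\psi$ defined on $\mathcal U$, write $\psi(\mathcal U)=\sum_{u\in\mathcal U}\psi(u)$. Let $\Omega$ be the set of constituents $\varphi$ of the Deligne--Lusztig character $R_\bT^\bG(\theta)$ such that $\varphi(\mathcal U)\ne0$. Like all constituents of $R_\bT^\bG(\theta)$, they lie over the restriction of $\theta$ to $\bZ(\bG)^F$.

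The map $\tau$ stabilizes $\mathcal U$. It also fixes $R_\bT^\bG(\theta)$. Indeed, it induces an equivariant bijective morphism between the Deligne--Lusztig varieties attached to two Borel subgroups containing $\bT$. Such a morphism preserves Lefschetz numbers, and $R_\bT^\bG(\theta)$ does not depend on the Borel subgroup (\cite[\S\S7.1--7.3]{Ca}). Hence $\tau$ permutes $\Omega$.

Take a regular embedding $\bG\subseteq\tG$ (see \cite[\S1.7]{GM}). Thus $\tG$ has connected centre, $\tG^F/\bG^F$ is abelian, and $\tG^F$ induces on $\bG^F$ the group of inner-diagonal automorphisms. Set $\tT=\bT\bZ(\tG)$, and let $\widetilde\theta$ extend $\theta$ to $\tT^F$. We have $|\tG^F:\tT^F|=|\bG^F:\bT^F|$, and $R=R_{\tT}^{\tG}(\widetilde\theta)$ restricts to $R_\bT^\bG(\theta)$ (\cite[Proposition~13.22]{DM}).

As $\bZ(\tG)$ is connected, $R$ has exactly one constituent $\rho$ with $\rho(\mathcal U)\ne0$, namely the semisimple character of its series. Moreover, $\rho(1)$ is the $p'$-part of the index, in the finite dual group, of the centralizer of a semisimple element of the torus dual to $\tT^F$. (For these facts see \cite[Theorem~10.7]{DL} and \cite[\S8.4]{Ca}.) Since dual groups and dual tori have equal orders, $\rho(1)$ divides $|\bG^F:\bT^F|_{p'}$.

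If $\psi\in\Irr(\tG^F)$ lies over $\varphi\in\Irr(\bG^F)$, then $\psi(\mathcal U)/\psi(1)=\varphi(\mathcal U)/\varphi(1)$, because $\mathcal U$ is $\tG^F$-invariant. So, whenever $\varphi(\mathcal U)\ne0$, we have
\[[R_\bT^\bG(\theta),\varphi]=\sum_{\psi\in\Irr(\tG^F)}[R,\psi]\,[\psi_{\bG^F},\varphi]=[R,\rho]\,[\rho_{\bG^F},\varphi].\]
Thus $\Omega$ is exactly the set of constituents of $\rho_{\bG^F}$. By Clifford's theorem, $\tG^F$ is transitive on $\Omega$, and $|\Omega|\varphi(1)$ divides $\rho(1)$ for every $\varphi\in\Omega$. The permutation group induced by $\tG^F$ on $\Omega$ is abelian. It is normalized by $\tau$, since the inner-diagonal automorphisms form a normal subgroup of $\Aut(\bG^F)$. Lemma~\ref{cycle} now gives $\varphi\in\Omega$ such that $m_\tau(\varphi)$ divides $|\Omega|$, and then $\deg_\tau(\varphi)$ divides $\rho(1)$.
\end{proof}

\begin{lemma}\label{quasisimple}
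Let $L$ be a quasisimple group with centre $Z$, let $\lambda\in\Irr(Z)$ and $x\in L$, and let $a\in\Aut(L)$ centralize $Z\gen x$. Then there exists $\varphi\in\Irr(L|\lambda)$ such that $\deg_a(\varphi)$ divides $|L:Z\gen x|$.
\end{lemma}

\begin{proof}
Factoring out $\ker\lambda$, we may assume that $\lambda$ is faithful, so that $Z$ is cyclic. If $Z=1$ we take $\varphi=1_L$, so let $Z\ne1$. Write $S=L/Z$ and $d=\ord(xZ)$; then $|L:Z\gen x|=|S|/d$.

\smallskip
\emph{Step 1: groups of Lie type with a non-exceptional cover.} Suppose that there is an epimorphism $\pi:\bG^F\to L$, where $\bG$ is simple and simply connected in characteristic $p$, $F$ is a Steinberg endomorphism, and $\bG^F$ is quasisimple. Set $K=\ker\pi$ and $Z_0=\pi^{-1}(Z)=\bZ(\bG)^F$, which is a $p'$-group.

Since $Z_0\ne1$, the group $\bG$ is not of type $B_2$ or $F_4$ in characteristic $2$, nor of type $G_2$ in characteristic $3$. Hence $F$ is a Frobenius endomorphism, and every automorphism of $S$ is induced by a bijective endomorphism of $\bG$ commuting with $F$ (\cite[\S2.5]{GLS}). Let $\sigma$ be such an endomorphism inducing the same automorphism of $S$ as $a$. The maps $\pi\circ\sigma$ and $a\circ\pi$ agree modulo $Z$, so they agree because $\bG^F$ is perfect.

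Let $x_0$ be a preimage of $x$, let $s$ be its $p'$-part, and set $X=Z_0\gen s$. Then $X$ is abelian, and $\sigma$ stabilizes $X$ and acts trivially on $X/K$. Therefore an extension $\mu$ of $\lambda\circ\pi\in\Irr(Z_0)$ to $X$ is $\sigma$-invariant. Note also that $|\bG^F:X|_{p'}=(|S|/d)_{p'}$.

The centralizer $\bC$ of $s$ in $\bG$ is connected and reductive (\cite[\S3.5]{Ca}). It is $F$-stable, and it is $\sigma$-stable because $\sigma(s)\in sK$. Let $\bT$ be an $F$-stable maximal torus of $\bC$ contained in an $F$-stable Borel subgroup of $\bC$. Then $\bT$ is a maximal torus of $\bG$, and $X\le\bZ(\bC)^F\le\bT^F$. All such tori are conjugate under $\bC^F$. So, after composing $\sigma$ with conjugation by an element of $\bC^F$, we may assume that $\sigma(\bT)=\bT$. This changes neither the action of $\sigma$ on $X$ nor its action on $\Irr(\bG^F)$.

The group $\Irr(\bT^F/X)$ acts regularly on $\Irr(\bT^F|\mu)$ by multiplication, and $\sigma$ normalizes this action. By Lemma~\ref{cycle}, there exists $\theta\in\Irr(\bT^F|\mu)$ such that $m=m_\sigma(\theta)$ divides $|\bT^F:X|$. Let $\varphi$ be the character given by Lemma~\ref{torus} for $\tau=\sigma^m$. It lies over $\lambda\circ\pi$, so we can view it in $\Irr(L|\lambda)$. Now $\deg_a(\varphi)$ divides $m\deg_\tau(\varphi)$, which divides
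\[|\bT^F:X|\cdot|\bG^F:\bT^F|_{p'}=(|S|/d)_{p'},\]
and we are done in this case.

\smallskip
\emph{Step 2: restrictions in the remaining cases.} We use the list of Schur multipliers (\cite[\S6.1]{GLS}, \cite{ATLAS}), together with the isomorphisms $\Alt(5)\cong L_2(4)\cong L_2(5)$, $L_3(2)\cong L_2(7)$, $\Alt(6)\cong L_2(9)$, $U_4(2)\cong S_4(3)$ and $L_4(2)\cong\Alt(8)$. If Step~1 does not apply, then $|Z|$ divides $12$ and one of the following holds.
\begin{enumerate}[\upshape(i)]
\item $S$ is sporadic, or $S=\Alt(n)$ with $n\ge7$.
\item $3$ divides $|Z|$, and $S$ is $\Alt(6)$, $U_4(3)$, $O_7(3)$ or $G_2(3)$.
\item $2$ divides $|Z|$, and $S$ is $L_3(4)$, $U_6(2)$, $S_6(2)$, $O_8^+(2)$, $Sz(8)$, $G_2(4)$, $F_4(2)$ or ${}^2E_6(2)$.
\end{enumerate}

We claim that $a^2$ is inner; for the action of $\Out(S)$ on the multiplier we refer to \cite[\S6.3]{GLS} and \cite{ATLAS}. The group $\Out(S)$ has exponent at most $2$, with six exceptions. For $S=U_4(3)$, it is dihedral of order $8$, and its central involution inverts the Sylow $3$-subgroup of the multiplier. For $S=L_3(4)$, $U_6(2)$, $O_8^+(2)$, $Sz(8)$ and ${}^2E_6(2)$, it embeds in $C_2\times{\rm Sym}(3)$, and its elements of order $3$ act without non-trivial fixed points on the Sylow $2$-subgroup of the multiplier. Since $a$ centralizes $Z$, the claim follows. In particular, $\deg_a(\varphi)$ divides $2\varphi(1)$ for every $\varphi\in\Irr(L)$.

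By Lemma~\ref{oneprime} with $p=2$, we may assume that
\begin{equation}\label{critical}
\text{$d$ is divisible by the square of an odd prime, or $3$ divides both $d$ and $|Z|$.}
\end{equation}
This disposes of the cases where $|Z|$ is a power of $2$ and $S$ is one of $M_{12}$, $M_{22}$, $J_2$, $HS$, $Ru$, $L_3(4)$, $Sz(8)$, $G_2(4)$, because none of these groups has an element of order $q^2$ with $q$ an odd prime.

Suppose next that $|Z|=6$ and $S$ is $U_6(2)$, $O_7(3)$ or ${}^2E_6(2)$. The involutions of $\Out(S)$ invert the subgroup of order $3$ of the multiplier, so $a$ is inner. Also, $S$ has no element of order $q^2$ for a prime $q\ge5$. Thus, if $d$ is odd, Lemma~\ref{oneprime} applies with $p=3$. We may therefore assume that
\begin{equation}\label{even}
\text{$d$ is even if $L$ is $6.U_6(2)$, $6.O_7(3)$ or $6.{}^2E_6(2)$.}
\end{equation}

\smallskip
\emph{Step 3: double covers of alternating groups.} Let $S=\Alt(n)$ with $n\ge7$, and $|Z|=2$. By \eqref{critical}, the permutation $xZ$ has a cycle whose length is divisible by the square of an odd prime; in particular $n\ge9$.

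A double cover of ${\rm Sym}(n)$ induces all the automorphisms of $L$, and it has a basic spin character of degree $2^{\lfloor(n-1)/2\rfloor}$ (\cite[Chapter~6]{HH}). If $\varphi\in\Irr(L)$ lies under this character, then $\varphi$ lies over $\lambda$ and $\deg_a(\varphi)$ divides $2^{\lfloor(n-1)/2\rfloor}$.

Write $d_2=2^k$. If $k\ge3$, then $xZ$ also has a cycle of length divisible by $2^k$. Whether or not this is the cycle above, we get $n\ge2^k+9\ge4k$. Hence $k\le\lfloor n/4\rfloor$, and this is also true for $k\le2$. Since $n\geq8$, the order of $S$ is divisible by $2^{\lfloor n/2\rfloor+\lfloor n/4\rfloor}$. Therefore $\deg_a(\varphi)$ divides $|S|/d$.

\begin{table}[ht]
\caption{Faithful degrees $f$ of covering groups such that $2ef$ divides $|S|$.}\label{tab}
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
$S$ & $|S|$ & $e$ & $(|Z|,f)$\\
\hline
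$\Alt(6)$ & $2^3 3^2\,5$ & $3$ & $(3,3)$, $(6,6)$\\
$\Alt(7)$ & $2^3 3^2\,5\cdot7$ & $6$ & $(3,6)$, $(6,6)$\\
$M_{22}$ & $2^7 3^2\,5\cdot7\cdot11$ & $6$ & $(3,21)$, $(6,66)$, $(12,120)$\\
$J_3$ & $2^7 3^5\,5\cdot17\cdot19$ & $180$ & $(3,18)$\\
$McL$ & $2^7 3^6 5^3\,7\cdot11$ & $180$ & $(3,126)$\\
$Suz$ & $2^{13}3^7 5^2\,7\cdot11\cdot13$ & $2520$ & $(2,220)$, $(3,66)$, $(6,12)$\\
$O'N$ & $2^9 3^4\,5\cdot7^3\,11\cdot19\cdot31$ & $60$ & $(3,342)$\\
$Co_1$ & $2^{21}3^9 5^4 7^2\,11\cdot13\cdot23$ & $36$ & $(2,24)$\\
$Fi_{22}$ & $2^{17}3^9 5^2\,7\cdot11\cdot13$ & $2520$ & $(2,352)$, $(3,351)$,\\
 & & & $(6,\,2^4 3^3\,11\cdot13)$\\
$Fi_{24}'$ & $2^{21}3^{16}5^2 7^3\,11\cdot13\cdot17\cdot23\cdot29$ & $2^3 3^3\,5\cdot7\cdot11\cdot13$ & $(3,783)$\\
$B$ & $2^{41}3^{13}5^6 7^2\,11\cdot13\cdot17\cdot19\cdot23\cdot31\cdot47$ & $2700$ & $(2,\,2^{11}47)$\\
$L_3(4)$ & $2^6 3^2\,5\cdot7$ & $3$ & $(6,6)$, $(12_1,48)$, $(12_2,48)$\\
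$U_4(3)$ & $2^7 3^6\,5\cdot7$ & $36$ & $(3_1,15)$, $(6_1,6)$, $(12_1,84)$,\\
 & & & $(3_2,36)$, $(6_2,90)$, $(12_2,36)$\\
$U_6(2)$ & $2^{15}3^6\,5\cdot7\cdot11$ & $36$ & $(2,56)$, $(6,120)$\\
$S_6(2)$ & $2^9 3^4\,5\cdot7$ & $9$ & $(2,8)$\\
$O_7(3)$ & $2^9 3^9\,5\cdot7\cdot13$ & $180$ & $(3,27)$\\
$O_8^+(2)$ & $2^{12}3^5 5^2\,7$ & $9$ & $(2,8)$\\
$G_2(3)$ & $2^6 3^6\,7\cdot13$ & $36$ & $(3,27)$\\
$F_4(2)$ & $2^{24}3^6 5^2 7^2\,13\cdot17$ & $18$ & $(2,52)$\\
\hline
\end{tabular}
\end{table}

\smallskip
\emph{Step 4: the groups in Table~\ref{tab}.} Apart from $6.O_7(3)$ and the covers of ${}^2E_6(2)$, every remaining group $L$ appears in Table~\ref{tab}. There, $e$ is a common multiple of the element orders $d$ of $S$ that satisfy \eqref{critical} and \eqref{even} for the listed covers, and $f$ is the degree of a faithful irreducible character of $L$. Subscripts distinguish non-isomorphic covers. The data are from \cite{ATLAS}; for degrees up to $250$ see also \cite{HM}.

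By Galois conjugation, some $\varphi\in\Irr(L|\lambda)$ has degree $f$. In each case $2ef$ divides $|S|$, so $\deg_a(\varphi)$ divides $|S|/d$.

\smallskip
\emph{Step 5: $L=6.O_7(3)$.} By \eqref{critical} and \eqref{even}, $d\in\{6,12,18\}$. The group $S$ has a subgroup $S_6(2)$ of index $3159$. Its preimage in $L$ is $ZJ$, where $J$ is isomorphic to $S_6(2)$ or to $2.S_6(2)$. So $ZJ$ has an irreducible character over $\lambda$ of degree $1$ or $8$. Inducing a suitable multiple of it, we obtain a character of $L$ of degree $8\cdot3159=25272$, all of whose irreducible constituents lie over $\lambda$.

Suppose that each of these constituents has degree divisible by $2^7$ or by $3^8$. Then $25272=128u+6561v$ with $u,v\ge0$. This forces $v\le3$ and $8\mid v$, so $v=0$; but $128\nmid25272$. Hence some constituent $\varphi$ satisfies $\varphi(1)_2\le2^6$ and $\varphi(1)_3\le3^7$. As $\varphi(1)$ divides $|S|$, we conclude that $2\varphi(1)\cdot36$ divides $|S|$, as wanted.

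\smallskip
\emph{Step 6: $S={}^2E_6(2)$.} Here $|S|=2^{36}3^9 5^2 7^2\cdot11\cdot13\cdot17\cdot19$ and $|Z|\in\{2,6\}$. By \eqref{critical} and \eqref{even}, $d\in\{6,9,12,18,24,30\}$, so $d$ divides $360$. We use the following facts from \cite{ATLAS}.
\begin{itemize}
\item $S$ has a subgroup $F_4(2)$, of index $2^{12}3^3\cdot11\cdot19$.
\item Each of $S$ and $F_4(2)$ has a single class of elements of order $5$, with centralizers of order $100800$ and $3600$ respectively.
\item $2.F_4(2)$ has a faithful irreducible character of degree $52$, which takes the value $2$ on the elements of order $5$.
\end{itemize}

The preimage of $F_4(2)$ in $L$ is $ZJ$, where $J$ is isomorphic to $F_4(2)$ or to $2.F_4(2)$. Let $y\in J$ have order $5$. There exists $\eta\in\Irr(ZJ|\lambda)$ such that $(\eta(1),\eta(y))$ is $(1,1)$ or $(52,2)$. Since $5\nmid|Z|$, the induction formula gives
\[\eta^L(y)=\frac{100800}{3600}\,\eta(y)\in\{28,56\}.\]
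So $\eta^L$ has an irreducible constituent $\varphi$, necessarily lying over $\lambda$, such that $\varphi(y)/3$ is not an algebraic integer.

As $|L:\bC_L(y)|_3=3^7$, Remark~\ref{notation}(b) yields $\varphi(1)_3\le3^7$. As $\varphi(y)\ne0$, Remark~\ref{notation}(c) yields $\varphi(1)_5\le5$. Finally, $\varphi(1)\le\eta^L(1)\le52\cdot2^{12}3^3\cdot11\cdot19<2^{31}$, so $\varphi(1)_2\le2^{30}$. Therefore $2\varphi(1)\cdot360$ divides $|S|$, and the proof is complete.
\end{proof}

\section{Proof of Theorem B}

We restate Theorem~B in the notation of Remark~\ref{notation}.

\begin{ThmB}
Let $N\trianglelefteq G$, $g\in G$ and $\theta\in\Irr(N)$. Then there exists $\chi\in\Irr(G|\theta)$ such that $\chi(1)$ divides $\deg_g(\theta)\,|G:N\gen g|$.
\end{ThmB}

\begin{proof}
We argue by induction on $|G:N|$, the case $G=N$ being trivial. Let $m=m_g(\theta)$. The stabilizer of $\theta$ in $N\gen g$ is $N\gen{g^m}$, and it has index $m$. So replacing $g$ with $g^m$ does not change $\deg_g(\theta)\,|G:N\gen g|$, and we may assume that $g$ lies in the inertia subgroup $I$ of $\theta$. If $I<G$, then by induction some $\psi\in\Irr(I|\theta)$ has degree dividing $\theta(1)|I:N\gen g|$, and we can take $\chi=\psi^G$. Hence we may assume that $\theta$ is $G$-invariant.

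Let $M/N$ be a minimal normal subgroup of $G/N$, and suppose that $M\gen g<G$. By induction, there exists $\psi\in\Irr(M\gen g|\theta)$ whose degree divides $\theta(1)|M\gen g:N\gen g|$. Let $\varphi\in\Irr(M)$ lie under $\psi$. Then $\varphi$ lies over $\theta$, and $\deg_g(\varphi)=\psi(1)$. Induction, now applied to $M\trianglelefteq G$, gives $\chi\in\Irr(G|\varphi)$ whose degree divides $\psi(1)|G:M\gen g|$. This number divides $\theta(1)|G:N\gen g|$, as wanted.

So we may assume that $G=M\gen g$. Passing to an isomorphic character triple (\cite[11.24, 11.28]{Is}), we may also assume that $N$ is central in $G$. We then write $Z=N$ and $\lambda=\theta$. Let $\gen y=M\cap\gen g$, so that $|G:Z\gen g|=|M:Z\gen y|$. By Remark~\ref{notation}(a), it suffices to find $\varphi\in\Irr(M|\lambda)$ such that $\deg_g(\varphi)$ divides $|M:Z\gen y|$.

\smallskip
Assume first that $V=M/Z$ is abelian. Then $Z\gen y$ is normalized by $M$ and by $g$, so it equals $M$ or $Z$. In the former case $G=Z\gen g$ is abelian and there is nothing to prove, so let $Z\gen y=Z$.

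Set $\Omega=\Irr(M|\lambda)$. For $\varphi\in\Omega$ we have
\[\varphi(1)\lambda^M=(\varphi_Z)^M=\sum_{\beta\in\Irr(V)}\varphi\beta.\]
Hence $\Irr(V)$ acts transitively on $\Omega$ by multiplication, and $|\Omega|\varphi(1)^2=|V|$. By Lemma~\ref{cycle} we can choose $\varphi\in\Omega$ so that $m_g(\varphi)$ divides $|\Omega|$. Then $\deg_g(\varphi)$ divides $|V|=|M:Z\gen y|$.

\smallskip
Assume now that $M/Z=M_1/Z\times\cdots\times M_k/Z$, where the factors are isomorphic to a non-abelian simple group $S$. They are permuted transitively by $\gen g$, so we may number them in such a way that $M_i=M_1^{g^{i-1}}$. The group $L=M_1'$ is quasisimple, with $M_1=LZ$ and $\bZ(L)=L\cap Z$. By the three subgroups lemma, $[M_i,M_j]=1$ for $i\ne j$. Thus $M$ is a central product, and $\Irr(M|\lambda)$ can be identified with $\prod_i\Irr(M_i|\lambda)$; the degree of a character is the product of the degrees of its components. Also, restriction identifies $\Irr(M_1|\lambda)$ with $\Irr(L|\lambda_{\bZ(L)})$.

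Let $d=\ord(yZ)$, so that $|M:Z\gen y|=|S|^k/d$. Choose $x\in L$ such that $xZ$ is the first component of $yZ$, and set $x_i=x^{g^{i-1}}$. Since $g$ centralizes $y$, the $i$-th component of $yZ$ is $x_iZ$. Hence $\ord(xZ)=d$, and $y=zx_1\cdots x_k$ for some $z\in Z$. Conjugating by $g$, we get
\[zx_1x_2\cdots x_k=y=y^g=z\,x^{g^k}x_2\cdots x_k,\]
so $g^k$ centralizes $x$.

We can therefore apply Lemma~\ref{quasisimple} to the automorphism of $L$ induced by $g^k$. We obtain $\alpha\in\Irr(M_1|\lambda)$ such that $t\,\alpha(1)$ divides $|S|/d$, where $t=m_{g^k}(\alpha)$. For $(j_1,\ldots,j_k)\in(\mathbb Z/t\mathbb Z)^k$, consider the character in $\Irr(M|\lambda)$ whose $i$-th component is the conjugate of $\alpha$ by $g^{\,i-1+kj_i}$. These $t^k$ characters are distinct and have degree $\alpha(1)^k$, and $g$ permutes them according to the rule
\[(j_1,\ldots,j_k)\longmapsto(j_k+1,j_1,\ldots,j_{k-1}).\]
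This permutation normalizes the group of translations of $(\mathbb Z/t\mathbb Z)^k$. By Lemma~\ref{cycle}, one of these characters, say $\varphi$, has $m_g(\varphi)$ dividing $t^k$. Then $\deg_g(\varphi)$ divides $(t\,\alpha(1))^k$. This divides $(|S|/d)^k$, and hence $|S|^k/d$, as required.
\end{proof}

\section{Proof of Theorem A}

Theorem~B does not control the kernel of the character that it provides. We gain this control by applying it to a suitable character of the socle.

\begin{ThmA}
Let $g\in G$, and let $K$ be a normal subgroup of $G$ that is maximal with respect to $K\cap\gen g=1$. Then there exists $\chi\in\Irr(G)$ such that $\ker\chi=K$ and $\ord(g)$ divides $\cod(\chi)$.
\end{ThmA}

\begin{proof}
We have $\ord(gK)=\ord(g)$. By the maximality of $K$, every non-trivial normal subgroup of $G/K$ meets $\gen{gK}$ non-trivially. So we may assume that $K=1$ and $G\neq1$, and we have to find a faithful $\chi\in\Irr(G)$ whose degree divides $|G:\gen g|$.

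Let $M_1,\ldots,M_k$ be all the minimal normal subgroups of $G$. Each of them contains a subgroup of $\gen g$ of prime order, and distinct $M_i$ give distinct primes. In particular, the abelian $M_i$ have pairwise coprime orders. It follows that the socle $E$ of $G$ is the direct product $M_1\times\cdots\times M_k$.

Write $E\cap\gen g=\gen x$ and $x=x_1\cdots x_k$, with $x_i\in M_i$. Each $x_i$ is centralized by $g$, and $x_i\ne1$ because $\gen x\cap M_i\neq1$. Moreover, $x$ is a power of $g$ that acts on $M_i$ as conjugation by $x_i$. By Lemma~\ref{minimal}, there are non-principal characters $\theta_i\in\Irr(M_i)$ such that $\deg_g(\theta_i)$ divides $|M_i|/\ord(x_i)$.

Set $\theta=\theta_1\times\cdots\times\theta_k\in\Irr(E)$. Since $m_g(\theta)$ divides $\prod_i m_g(\theta_i)$ and $\ord(x)$ divides $\prod_i\ord(x_i)$, we see that $\deg_g(\theta)$ divides $|E|/\ord(x)=|E\gen g:\gen g|$. By Theorem~B, there exists $\chi\in\Irr(G|\theta)$ whose degree divides
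\[|E\gen g:\gen g|\cdot|G:E\gen g|=|G:\gen g|.\]
Finally, $\chi$ lies over every $\theta_i$, so $\ker\chi$ contains no minimal normal subgroup of $G$. Thus $\chi$ is faithful, and $\cod(\chi)=|G|/\chi(1)$ is a multiple of $\ord(g)$.
\end{proof}

\section{A final remark}

We close with two examples showing that Theorem~A cannot be strengthened in certain natural directions.

\begin{rem}\label{final}
In Theorem~A one cannot also require $\chi(g)\ne0$. If $g$ is an element of order $4$ in the quaternion group $Q_8$, then the only irreducible character whose codegree is divisible by $4$ is the non-linear one, and it vanishes at $g$. Thus Qian's conjecture may need precisely the characters about which Wilde's conjecture says nothing.

Nor can $\gen g$ be replaced with an arbitrary abelian subgroup: every codegree of $C_2\times C_2$ is at most $2$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{APS} Z. Akhlaghi, E. Pacifici, L. Sanus, \emph{Element orders and codegrees of characters in non-solvable groups}, J. Algebra 644 (2024), 428--441; arXiv:2306.08545.

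\bibitem{Ca} R.W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, New York, 1985.

\bibitem{CN} X. Chen, G. Navarro, \emph{Brauer characters, degrees and subgroups}, Bull. Lond. Math. Soc. 54 (2022), 891--893.

\bibitem{ATLAS} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

\bibitem{DL} P. Deligne, G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{DM} F. Digne, J. Michel, \emph{Representations of Finite Groups of Lie Type}, Cambridge University Press, Cambridge, 1991.

\bibitem{GM} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}, Cambridge University Press, Cambridge, 2020.

\bibitem{G} E. Giannelli, \emph{Character codegrees and element orders in symmetric and alternating groups}, J. Algebra Appl. 23 (2024).

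\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, \emph{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., Providence, 1998.

\bibitem{HM} G. Hiss, G. Malle, \emph{Low-dimensional representations of quasi-simple groups}, LMS J. Comput. Math. 4 (2001), 22--63; Corrigenda, ibid. 5 (2002), 95--126.

\bibitem{HH} P.N. Hoffman, J.F. Humphreys, \emph{Projective Representations of the Symmetric Groups}, Clarendon Press, Oxford, 1992.

\bibitem{Is} I.M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, New York, 1976.

\bibitem{Is2} I.M. Isaacs, \emph{Element orders and character codegrees}, Arch. Math. 97 (2011), 499--501.

\bibitem{M} S.Y. Madanha, \emph{Codegrees and element orders of almost simple groups}, Comm. Algebra 51 (2023), 3143--3151.

\bibitem{MNT} G. Malle, G. Navarro, P.H. Tiep, \emph{Zeros of characters and orders of elements in finite groups}, arXiv:2605.04513.

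\bibitem{Q0} G. Qian, \emph{A note on element orders and character codegrees}, Arch. Math. 97 (2011), 99--103.

\bibitem{Q} G. Qian, \emph{Element orders and character codegrees}, Bull. Lond. Math. Soc. 53 (2021), 820--824.

\bibitem{QWW} G. Qian, Y. Wang, H. Wei, \emph{Co-degrees of irreducible characters in finite groups}, J. Algebra 312 (2007), 946--955.

\bibitem{W} T. Wilde, \emph{Orders of elements and zeros and heights of characters in a finite group}, arXiv:math/0604337.

\end{thebibliography}

\end{document}
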